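\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\NN}{\mathbb N}
\newcommand{\Hh}{\mathcal H}
\newcommand{\ML}{\mathrm M_{\mathrm L}}
\newcommand{\MU}{\mathrm M_{\mathrm U}}
\newcommand{\Mo}{\mathrm M_\omega}
\newcommand{\LL}{\mathrm L}
\newcommand{\go}{G^{(0)}}

\begin{document}

\title[Strength of convergence with isotropy]{Strength of convergence in the orbit space of a groupoid with isotropy}
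\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact formula for the multiplicity numbers of a sequence of representations of a groupoid $C^*$-algebra that are induced from stability subgroups. The groupoid is second countable, locally compact and Hausdorff, with a Haar system, and the only further hypothesis is that the stability subgroup of the limit point is amenable. It follows that $k$-times convergence, measure accumulation and lower multiplicity at least $k$ are equivalent without assuming that the groupoid is principal or that any orbit is locally closed. Examples show that amenability cannot be omitted. As applications we describe the topology of the primitive ideal space of every amenable groupoid of this kind, and determine which groupoids with abelian isotropy have Fell or bounded-trace $C^*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

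Consider a locally compact group acting freely on a space. If the action is not proper, then an orbit may pass close to a point $z$ at several widely separated times. In Green's example \cite{Green}, a sequence of folded lines approaches the orbit of $z$ along two sheets. Archbold and Deicke \cite{AD} called a sequence with $k$ such sheets \emph{$k$-times convergent}. Archbold and an Huef \cite{AaH1} proved that this happens exactly when Haar measure accumulates near $z$ by a factor of $k$, and exactly when the associated irreducible representations have lower multiplicity at least $k$ in the sense of \cite{A,AS}. The main theorem of Hazlewood's thesis \cite{H}, published with an Huef in \cite{HaH}, establishes these equivalences for groupoids. It has two hypotheses: the groupoid is principal, and the orbit of $z$ is locally closed.

Less is known in the presence of stability subgroups. Archbold and an Huef treated actions of abelian groups in \cite{AaH2}, under conditions that include convergence of the stability subgroups to that of $z$, and actions of compact groups in \cite{AaH3}. Even the case $k=1$, which asks when induced representations converge, has been settled only for restricted classes. For abelian isotropy, van Wyk and Williams \cite{vWW} proposed an answer, which they expected to hold in most circumstances and proved in special cases. Christensen and Neshveyev confirmed it for amenable \'etale groupoids \cite{CN1}. They then described the primitive ideal space of an amenable \'etale groupoid whose stability subgroups belong to a class containing the groups of local polynomial growth \cite{CN2}.

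In this paper we remove both hypotheses from the theorem of Hazlewood and an Huef, and allow arbitrary representations $\pi_n$ of the stability subgroups $G(x_n)$. We work along a free ultrafilter $\omega$ and call a sheet along which the orbits $[x_n]$ approach $z$ a \emph{branch}. On a branch $b$, the stability subgroups have a limit $S_b\subset G(z)$, and the $\pi_n$ have a limit $\sigma_b$. Our main result, Theorem~\ref{thm:formula}, says that if $G(z)$ is amenable and $\pi$ is an irreducible representation of $G(z)$, then
\[
\Mo\big(\Ind(z,\pi),\{\Ind(x_n,\pi_n)\}\big)=\sum_{[b]}m\big(\pi,\Ind_{S_b}^{G(z)}\sigma_b\big).
\]
Here $m$ is multiplicity in the sense of weak containment. The lower and upper multiplicities are the least and greatest values of $\Mo$ as $\omega$ varies. The groupoid need not be \'etale or amenable, and its stability subgroups need not vary continuously.

For characters, the formula says that lower multiplicity at least $k$ is equivalent to $k$-times convergence (Theorem~\ref{thm:char}). For trivial characters, both are also equivalent to measure accumulation (Theorem~\ref{thm:measure}). The case $k=1$ describes the primitive ideal space of every amenable groupoid, and proves the description of van Wyk and Williams whenever all primitive ideals are induced. We also remove the principality hypothesis from the characterisations in \cite{H} of Fell and bounded-trace algebras of row-finite higher-rank graphs without sources. These applications are in Section~\ref{sec:app}. In Section~\ref{sec:ex} we show that amenability is the right hypothesis: Theorem~\ref{thm:char} fails for every non-amenable group $G(z)$, and without amenability the pairs $(S_b,\sigma_b)$ do not determine the multiplicity.

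The upper bounds in \cite{AaH1,HaH} come from trace estimates. We instead cut a vector into pieces of bounded size with an almost invariant partition of unity. This idea comes from the theory of limit operators, as does the problem of finding one limit object that works at all scales; see Lindner and Seidel \cite{LS} and \v Spakula and Willett \cite{SW}. Our treatment of Haar measures on varying subgroups follows Glimm \cite{Glimm}.

\section{Upper and lower multiplicities}\label{sec:mult}

In this section we express multiplicity numbers in terms of ultraproducts. Let $A$ be a separable $C^*$-algebra, $\Pi$ an irreducible representation, $\xi_0$ a unit vector in its space, and $\phi=\langle\Pi(\cdot)\xi_0,\xi_0\rangle$. Other representations may be reducible, degenerate or zero. Dimensions and multiplicities take values in $\NN\cup\{\infty\}$.

Let $\omega$ be a free ultrafilter on $\NN$. A statement holds for \emph{most} $n$ if it holds on a set in $\omega$. Suppose that $R_1,R_2,\dots$ are increasingly strong requirements on a choice made at stage $n$, and that each can be met for most $n$. By meeting $R_i$ for the largest possible $i\le n$, we get one sequence of choices that meets each $R_i$ for most $n$. We call this \emph{diagonalising}.

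For a representation $\rho$ and a weak$^*$-open neighbourhood $N$ of $\phi$, let $d(\rho,N)$ be the supremum of the sizes of finite orthonormal sets of vectors $\eta$ with $\langle\rho(\cdot)\eta,\eta\rangle\in N$. Following \cite{AS}, for a sequence $\{\rho_n\}$ put
\[
\ML(\Pi,\{\rho_n\})=\inf_N\liminf_n d(\rho_n,N),\qquad
\MU(\Pi,\{\rho_n\})=\inf_N\limsup_n d(\rho_n,N).
\]
We also put
\[
\Mo(\Pi,\{\rho_n\})=\inf_N\lim_\omega d(\rho_n,N),\qquad m(\Pi,\rho)=\inf_N d(\rho,N).
\]
We have $m(\Pi,\rho)\ge1$ if and only if $\Pi$ is weakly contained in $\rho$ \cite[3.4.1]{Dix}. For irreducible $\rho_n$, we have $\ML(\Pi,\{\rho_n\})\ge1$ if and only if $\rho_n\to\Pi$ in the spectrum \cite[p.~206]{AS}.

Let $E(\rho)=\{T\xi_0:T\text{ intertwines }\Pi\text{ with }\rho\}$. By Schur's lemma and the uniqueness of the GNS representation, $\dim E(\rho)$ is the number of copies of $\Pi$ in $\rho$, the unit vectors of $E(\rho)$ are exactly those with functional $\phi$, and
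\begin{equation}\label{eq:schur}
\langle\rho(a)\eta,\eta'\rangle=\phi(a)\langle\eta,\eta'\rangle\qquad(\eta,\eta'\in E(\rho),\ a\in A).
\end{equation}
We write $\rho_\omega$ for the representation of $A$ on the Hilbert-space ultraproduct of the spaces of the $\rho_n$, and $\rho^\omega$ when all $\rho_n$ equal $\rho$.

\begin{lemma}\label{lem:ultra}
With the notation above:
\begin{enumerate}
\item $\ML(\Pi,\{\rho_n\})=\min_\omega\Mo(\Pi,\{\rho_n\})$ and $\MU(\Pi,\{\rho_n\})=\max_\omega\Mo(\Pi,\{\rho_n\})$;
\item $\Mo(\Pi,\{\rho_n\})=m(\Pi,\rho_\omega)=\dim E(\rho_\omega)$; and
\item $m(\Pi,\rho)=\dim E(\rho^\omega)$, and $m(\Pi,\cdot)$ is additive on finite direct sums.
\end{enumerate}
\end{lemma}
\begin{proof}
For functions $u_1\ge u_2\ge\cdots$ from $\NN$ to $\NN\cup\{\infty\}$ we have
\begin{equation}\label{eq:minmax}
\begin{split}
\inf_i\liminf_nu_i(n)&=\min_\omega\inf_i\lim_\omega u_i(n),\\
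\inf_i\limsup_nu_i(n)&=\max_\omega\inf_i\lim_\omega u_i(n).
\end{split}
\end{equation}
To attain the minimum, take $i$ attaining the infimum on the left and $\omega$ realising $\liminf_nu_i(n)$. To attain the maximum, let $M$ be the left-hand side, choose $n_1<n_2<\cdots$ with $u_i(n_i)\ge\min\{i,M\}$, and take $\omega$ containing $\{n_1,n_2,\dots\}$. The unit ball of $A^*$ is weak$^*$ metrisable, so (1) follows.

Clearly $\dim E(\rho_\omega)\le m(\Pi,\rho_\omega)$. By the Gram--Schmidt process, a finite orthonormal set in the ultraproduct is represented by sets that are orthonormal for most $n$, so $m(\Pi,\rho_\omega)\le\Mo$. If $\Mo\ge k$, then diagonalising gives $k$ orthonormal vectors in $E(\rho_\omega)$. This proves (2), and (3) follows by taking a constant sequence.
\end{proof}

The next lemma is a standard way to test closeness to $\phi$ with one element. Let $\tilde A$ be $A$ with a unit adjoined, and extend states and representations unitally.

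\begin{lemma}\label{lem:peak}
There is a positive $e\in\tilde A$ with $\phi(e)=0$ such that any sequence of states $\phi_i$ of $\tilde A$ with $\phi_i(e)\to0$ converges weak$^*$ to $\phi$.
\end{lemma}
\begin{proof}
Let $\{a_i\}$ be dense in the unit ball of $J=\{a\in\tilde A:\phi(a^*a)=0\}$, and put $e=\sum2^{-i}a_i^*a_i$. A state that vanishes at $e$ vanishes on $J+J^*$. This space is $\ker\phi$ because $\phi$ is pure \cite[2.9.1]{Dix}, so the state is $\phi$. The result follows from compactness of the state space.
\end{proof}

\section{Induced representations of the groupoid $C^*$-algebra}\label{sec:ind}

From now on $G$ is a second countable, locally compact, Hausdorff groupoid with a right Haar system $\{\lambda_x\}$ and associated left Haar system $\{\lambda^x\}$, and $A=C^*(G)$. The maps $r$ and $s$ are open, and $\sup_x\lambda_x(D)<\infty$ for compact $D$. We write $G_x=s^{-1}(x)$, $G^x=r^{-1}(x)$, $G(x)=G_x\cap G^x$, $[x]=r(G_x)$ and $G|_U=r^{-1}(U)\cap s^{-1}(U)$. For $D\subset G$ put $D\cdot y=r(D\cap G_y)$. We say that $D$ \emph{joins} $y$ to the points of $D\cdot y$.

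Let $S$ be a closed subgroup of $G(x)$, with left Haar measure $dh$ and modular function $\Delta$. Let $\sigma$ be a unitary representation of $S$. As is usual for groupoids, its integrated form is $\sigma(c)=\int_Sc(h)\Delta(h)^{-1/2}\sigma(h)\,dh$. For Borel $u\ge0$ on $G_x$ with $u(\gamma h)=\Delta(h)u(\gamma)$ for $h\in S$, put $\oint u=\int u\beta\,d\lambda_x$. Here $\beta\ge0$ is any Borel function with $\int_S\beta(\gamma h)\,dh=1$ for all $\gamma$. Fubini's theorem gives, for Borel $w\ge0$,
\begin{equation}\label{eq:fubini}
\int uw\,d\lambda_x=\oint\Big(u(\gamma)\int_Sw(\gamma h)\,dh\Big),
\end{equation}
so the choice of $\beta$ is immaterial.

The representation $\Ind_S^G\sigma$ acts on the space of strongly measurable $\xi:G_x\to\Hh_\sigma$ with $\xi(\gamma h)=\Delta(h)^{1/2}\sigma(h)^{-1}\xi(\gamma)$ and $\|\xi\|^2=\oint\|\xi(\gamma)\|^2<\infty$. The action is
\[
(f*\xi)(\gamma)=\int f(\gamma\eta^{-1})\xi(\eta)\,d\lambda_x(\eta).
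\]
By the Schur test, this formula defines an operator of norm at most $\|f\|_I$ for every bounded, compactly supported Borel $f$, where $\|f\|_I=\sup_y\max\{\int|f|\,d\lambda_y,\int|f|\,d\lambda^y\}$. A bounded Borel function $F$ on $\go$ acts by multiplication by $F\circ r$. For $F\in C_0(\go)$ this is the action of $F$ as a multiplier of $A$. We say that $\xi$ \emph{lives over} $Y\subset\go$ if $1_Y\xi=\xi$.

For $\psi$ in $C_c(G_x)$ or $C_c(G)$, and $v\in\Hh_\sigma$, put
\[
(T_\psi v)(\gamma)=\int_S\psi(\gamma h)\Delta(h)^{-1/2}\sigma(h)v\,dh.
\]
These vectors span a dense subspace, and
\begin{equation}\label{eq:T}
T_\psi^*\xi=\int\overline\psi\,\xi\,d\lambda_x,\qquad
T_\psi^*T_{\psi'}=\sigma\big((\psi^**\psi')|_S\big),\qquad
f*(T_\psi v)=T_{f*\psi}v.
\end{equation}
Thus $\Ind_S^G\sigma$ is the induced representation of \cite[\S2]{IW1}, with $T_\psi v$ corresponding to $\psi\otimes v$. Write $\Ind(x,\pi)=\Ind_{G(x)}^G\pi$. We use two results of Ionescu and Williams \cite{IW1}: $\Ind(x,\pi)$ is irreducible when $\pi$ is, and $\Ind_S^G\sigma\cong\Ind(x,\Ind_S^{G(x)}\sigma)$.

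For $\gamma\in G_x$ put $(\gamma\cdot\pi)(h)=\pi(\gamma^{-1}h\gamma)$. Right translation by $\gamma$ identifies $\Ind(x,\pi)$ with $\Ind(r(\gamma),\gamma\cdot\pi)$, and respects the action of Borel functions on $\go$.

We now fix $z\in\go$ and an irreducible representation $\pi$ of $\Gamma:=G(z)$. Let $\Pi=\Ind(z,\pi)$. Choose a unit vector $\xi_0=T_{\psi_0}v_0$ with $\psi_0\in C_c(G_z)$, let $\phi$ be its state, and put
\[
K=\supp\psi_0,\qquad P=r(K).
\]
The set $P$ is compact and $\xi_0$ lives over it. Working over $P$ takes the place of the hypothesis that $[z]$ is locally closed.

\begin{lemma}\label{lem:recip}
Let $\rho$ be a unitary representation of $\Gamma$.
\begin{enumerate}
\item We have $m(\Pi,\Ind(z,\rho))\ge m(\pi,\rho)$.
\item Suppose that every neighbourhood of $\phi$ contains the functionals of $k$ orthonormal vectors for $\Ind(z,\rho)$ that live over $P$. Then $m(\pi,\rho)\ge k$. In particular, $\dim E(\Ind(z,\rho))\le m(\pi,\rho)$.
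\end{enumerate}
\end{lemma}
\begin{proof}
Let $V_1,\dots,V_k$ be isometries with orthogonal ranges that intertwine $\pi$ with $\rho^\omega$. By \eqref{eq:T}, the maps $T_\psi v\mapsto(T_\psi(V_iv)_n)_n$ extend to isometries with orthogonal ranges that intertwine $\Pi$ with $\Ind(z,\rho)^\omega$. So (1) follows from Lemma~\ref{lem:ultra}.

For (2), fix $c\in C_c(\Gamma)$ and put $\psi(\gamma)=\int_\Gamma\psi_0(\gamma h)c(h^{-1})\,dh$, so that $T_{\psi_0}\rho(c)=T_\psi$. The operator $T_\psi T_{\psi_0}^*$ is convolution by the function
\[
\gamma\eta^{-1}\mapsto\int_\Gamma\psi(\gamma h)\overline{\psi_0(\eta h)}\,dh\qquad(\gamma,\eta\in G_z)
\]
on $G|_{[z]}$. Its restriction to the closed set $G|_P$ has compact support. It is also continuous there. Indeed, if $\alpha_j\to\alpha$ in $G|_P$, write $\alpha_j=\gamma_j\eta_j^{-1}$ with $\eta_j\in K$; every subsequence has a further subsequence along which $\eta_j$ and $\gamma_j$ converge. Extend this restriction to $f\in C_c(G)$. Then $f$ does not depend on $\rho$, and for $\zeta,\zeta'$ living over $P$ we have
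\begin{equation}\label{eq:compress}
\langle\rho(c)T_{\psi_0}^*\zeta,T_{\psi_0}^*\zeta'\rangle=\langle\Ind(z,\rho)(f)\zeta,\zeta'\rangle.
\end{equation}

Choose orthonormal $\zeta_n^1,\dots,\zeta_n^k$ that live over $P$ and whose functionals converge to $\phi$. Put $v^i=(T_{\psi_0}^*\zeta_n^i)_n$ and $v=T_{\psi_0}^*\xi_0$. Note that $v\ne0$, since $\langle v,v_0\rangle=1$. Apply \eqref{eq:schur} in the ultrapower, and \eqref{eq:compress} to both $\rho$ and $\pi$, to get
\[
\langle\rho^\omega(c)v^i,v^j\rangle=\delta_{ij}\phi(f)=\delta_{ij}\langle\pi(c)v,v\rangle.
\]
This holds for every $c$, so the $v^i$ generate $k$ orthogonal copies of $\pi$ in $\rho^\omega$. Hence $m(\pi,\rho)\ge k$. The last assertion follows because intertwiners commute with $C_0(\go)$, so that every vector in $E(\Ind(z,\rho))$ lives over $P$.
\end{proof}

\section{Branches and lower bounds on multiplicity}\label{sec:branch}

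In this section we attach to each branch a subrepresentation of the ultraproduct. Amenability is not needed here. Fix $\omega$, points $x_n\in\go$, and unitary representations $\pi_n$ of $G(x_n)$. Put $\Pi_n=\Ind(x_n,\pi_n)$, and let $\Pi_\omega$ be the ultraproduct, acting on $\Hh_\omega$. We call the vectors of $\overline{\Pi_\omega(A)\Hh_\omega}$ \emph{essential}. In this section and the next, limits in $n$ are taken along $\omega$.

\begin{definition}\label{def:branch}
A \emph{branch} is a sequence $b=\{y_n\}$ with $y_n\in[x_n]$ and $y_n\to z$. Branches $\{y_n\}$ and $\{y'_n\}$ are \emph{equivalent} if some compact subset of $G$ joins $y_n$ to $y_n'$ for most $n$.

Given $b$, put $S_n=G(y_n)$. Transport $\pi_n$ to $S_n$ along any arrow from $x_n$ to $y_n$, and keep the name $\pi_n$. Define
\[
S_b=\{h\in\Gamma:h_n\to h\text{ for some }h_n\in S_n\}.
\]
Let $\Hh_{\sigma_b}$ consist of the vectors $(v_n)$ in the ultraproduct of the $\Hh_{\pi_n}$ such that $\|\pi_n(h_n)v_n-v_n\|\to0$ whenever $h_n\in S_n$ and $h_n\to z$. For $h_n\in S_n$ with $h_n\to h$, put
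\[
\sigma_b(h)(v_n)=(\pi_n(h_n)v_n).
\]
Finally, put $\rho_b=\Ind_{S_b}^\Gamma\sigma_b$.
\end{definition}

The group $S_b$ is closed, by diagonalising. The space $\Hh_{\sigma_b}$ is closed and invariant, possibly zero, and $\sigma_b$ is a well-defined unitary representation on it. For $v\in\Hh_{\sigma_b}$ and $\epsilon>0$ there is an open neighbourhood $O$ of $z$ in $G$ with $\sup_{h\in S_n\cap O}\|\pi_n(h)v_n-v_n\|\le\epsilon$ for most $n$, since otherwise diagonalising would contradict $v\in\Hh_{\sigma_b}$. So $\sigma_b$ is strongly continuous.

A different choice of arrows changes $\pi_n$ by a unitary equivalence. If two branches are joined by arrows $\kappa_n$ in a compact set, then $\lim\kappa_n\in\Gamma$ conjugates one pair $(S_b,\sigma_b)$ to the other. So, up to unitary equivalence, $\rho_b$ depends only on the class $[b]$.

We will often use the following consequence of compactness.
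\begin{quote}
$(*)$ Let $u_n$ be functions on sets $Y_n\subset G$, all supported in one compact set, and let $u\in C_c(G)$. If $u_n(\alpha_n)\to u(\alpha)$ whenever $\alpha_n\in Y_n$ and $\alpha_n\to\alpha$, then $\sup_{Y_n}|u_n-u|\to0$.
\end{quote}
A suitable $u$ will always come from Tietze's theorem.

Fix a branch $b$ and a compact neighbourhood $W$ of $z$ in $G$. For most $n$ we can normalise the left Haar measure $\mu_n$ of $S_n$ by $\mu_n(W\cap S_n)=1$. We regard $\mu_n$ as a measure on $G$, and write $\Delta_n$ for the modular function of $S_n$.

\begin{lemma}\label{lem:haar}
For each compact $D\subset G$ we have $\lim\mu_n(D)<\infty$. Let $Q$ be the projection onto $\Hh_{\sigma_b}$. For a suitable Haar measure on $S_b$,
\[
\big(\pi_n(c|_{S_n})\big)_n=\sigma_b(c|_{S_b})Q\qquad(c\in C_c(G)).
\]
\end{lemma}
\begin{proof}
Cover $D\cap\Gamma$ by finitely many open sets $O_i\subset G$ with $O_i^{-1}O_i\subset W$. For most $n$ these sets cover $D\cap S_n$. Each $O_i\cap S_n$ lies in a left translate of $W\cap S_n$, so $\mu_n(D)$ is at most the number of sets.

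Thus the $\mu_n$ have a vague limit $\mu$, which is carried by $S_b$ and has $\mu(W)\ge1$. Suppose that $l_n\in S_n$ and $l_n\to l$. Applying $(*)$ to $h\mapsto c(l_nh)$ shows that $\mu$ is left invariant, and so is a Haar measure on $S_b$. Applying $(*)$ to $h\mapsto c(hl_n^{-1})$ shows that $\Delta_n(l_n)\to\Delta_{S_b}(l)$.

The Cauchy--Schwarz inequality gives $\int_D\Delta_n^{-1/2}d\mu_n\le\mu_n(D)$ for symmetric $D$. So $X=(\pi_n(c|_{S_n}))_n$ is a bounded operator. For $l_n\in S_n$, the operator $\pi_n(l_n)\pi_n(c|_{S_n})$ is the image under $\pi_n$ of $h\mapsto\Delta_n(l_n)^{1/2}c(l_n^{-1}h)$. Taking $l_n\to z$ and using $(*)$ shows that the range of $X$ lies in $\Hh_{\sigma_b}$. The same applies to $X^*$, so $X=QXQ$. Finally, for $v,w\in\Hh_{\sigma_b}$, apply $(*)$ to $h\mapsto c(h)\Delta_n(h)^{-1/2}\langle\pi_n(h)v_n,w_n\rangle$. This gives $\langle Xv,w\rangle=\langle\sigma_b(c|_{S_b})v,w\rangle$.
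\end{proof}

Realise $\Pi_n$ as $\Ind(y_n,\pi_n)$, and let $D$ be compact. By \eqref{eq:T} and Lemma~\ref{lem:haar}, there is a constant $c_D$ such that, for most $n$,
\begin{equation}\label{eq:Tbound}
\|T_\psi\|\le c_D\|\psi\|_\infty\qquad\text{for all }\psi\in C_c(G_{y_n})\text{ supported in }D.
\end{equation}
If $\gamma\in G_{y_n}$ and $r(\gamma)\in D\cdot y_n$, then $\int_{S_n}1_{DW}(\gamma h)\,d\mu_n(h)\ge1$. So for $u$ as in \eqref{eq:fubini},
\begin{equation}\label{eq:local}
\oint(1_{D\cdot y_n}\circ r)\,u\le\int_{DW}u\,d\lambda_{y_n}.
\end{equation}

Let $\Hh_b\subset\Hh_\omega$ be the closed span of the vectors $(T_\psi v_n)_n$, where $\psi\in C_c(G)$ and $(v_n)$ is a bounded sequence with $v_n\in\Hh_{\pi_n}$.

\begin{prop}\label{prop:branch}
Let $b=\{y_n\}$ be a branch.
\begin{enumerate}
\item The space $\Hh_b$ is invariant, and $\Pi_\omega|_{\Hh_b}\cong\Ind(z,\rho_b)$.
\item If $\xi=(\xi_n)$ is essential and orthogonal to $\Hh_b$, then $\|1_{D\cdot y_n}\xi_n\|\to0$ for every compact $D\subset G$.
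\item Inequivalent branches give orthogonal subspaces.
\end{enumerate}
Consequently $\Mo(\Pi,\{\Pi_n\})\ge\sum_{[b]}m(\pi,\rho_b)$.
\end{prop}
\begin{proof}
By \eqref{eq:T} and Lemma~\ref{lem:haar}, the map $(T_\psi v_n)_n\mapsto T_\psi Q(v_n)$ preserves inner products. It extends to a unitary that intertwines $\Pi_\omega|_{\Hh_b}$ with $\Ind_{S_b}^G\sigma_b$. Induction in stages gives (1).

For (2), pairing $\xi$ with $(T_\psi T_\psi^*\xi_n)_n\in\Hh_b$ shows that $\|T_\psi^*\xi_n\|\to0$ for every $\psi\in C_c(G)$. Fix $f\in C_c(G)$, and take any $\gamma_n\in DW\cap G_{y_n}$, with limit $\gamma\in G_z$. Then
\[
(f*\xi_n)(\gamma_n)=T_{\psi_n}^*\xi_n,\qquad\text{where }\psi_n(\eta)=\overline{f(\gamma_n\eta^{-1})}.
\]
Let $\psi\in C_c(G)$ extend the function $\eta\mapsto\overline{f(\gamma\eta^{-1})}$ on $G_z$. By $(*)$ and \eqref{eq:Tbound}, $\|T_{\psi_n}-T_\psi\|\to0$. Hence $(f*\xi_n)(\gamma_n)\to0$. Since the $\gamma_n$ were arbitrary, $f*\xi_n\to0$ uniformly on $DW\cap G_{y_n}$. Now \eqref{eq:local} gives $\|1_{D\cdot y_n}(f*\xi_n)\|\to0$. The essential vector $\xi$ is a norm limit of vectors $\Pi_\omega(f)\xi$, so (2) follows.

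The vector $T_\psi v_n$ lives over $(\supp\psi)\cdot y_n$. For inequivalent branches, the sets $D\cdot y_n$ and $D\cdot y_n'$ are disjoint for most $n$, which gives (3). The final inequality follows by applying Lemmas~\ref{lem:ultra} and~\ref{lem:recip}(1) to finite sums of the spaces $\Hh_b$.
\end{proof}

\section{Amenability and upper bounds on multiplicity}\label{sec:upper}

We now prove the reverse inequality when $\Gamma$ is amenable. The first two lemmas spread a Reiter function for $\Gamma$ over a neighbourhood of $P$, and turn it into a partition of unity on each nearby orbit.

\begin{lemma}\label{lem:reiter}
Suppose $\Gamma$ is amenable, $C\subset G$ is compact and $\epsilon>0$. Then there are an open set $U\supset P$ and a non-negative $p\in C_c(G)$ such that
\[
\int p\,d\lambda^y=1\quad(y\in U),\qquad
\int|p(\gamma\alpha)-p(\alpha)|\,d\lambda^{s(\gamma)}(\alpha)<\epsilon\quad(\gamma\in C\cap G|_U).
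\]
\end{lemma}
\begin{proof}
Choose a non-negative $\beta\in C_c(G_z)$ with $\int_\Gamma\beta(\kappa h)\,dh=1$ for $\kappa\in K$, and hence for all $\kappa\in G_z$ with range in $P$. The set $L=\Gamma\cap(\supp\beta)^{-1}C(\supp\beta)$ is compact. By Reiter's condition there is a probability density $a\in C_c(\Gamma)$ with $\int|a(lh)-a(h)|\,dh<\epsilon$ for $l\in L$. Take a probability density $c\in C_c(G^z)$ for $\lambda^z$, and put $u(\eta)=\int_\Gamma a(h)c(h^{-1}\eta)\,dh$. Then $u\in C_c(G^z)$ is a probability density, and
\begin{equation}\label{eq:reiter}
\int|u(l\eta)-u(\eta)|\,d\lambda^z(\eta)<\epsilon\qquad(l\in L).
\end{equation}

For $\alpha\in r^{-1}(P)$, choose $\kappa\in K$ with $r(\kappa)=r(\alpha)$ and put
\[
p(\alpha)=\int_\Gamma\beta(\kappa h)\,u\big((\kappa h)^{-1}\alpha\big)\,dh.
\]
This does not depend on $\kappa$. It has compact support, and it is continuous on the closed set $r^{-1}(P)$ because $K$ is compact. For $y\in P$, the restriction of $p$ to $G^y$ is an average of the probability densities $u(\kappa^{-1}\,\cdot\,)$ over $\kappa\in\supp\beta$ with $r(\kappa)=y$. If $\gamma\in C\cap G|_P$ and $\kappa,\kappa'\in\supp\beta$ have ranges $s(\gamma),r(\gamma)$, then $\kappa'^{-1}\gamma\kappa\in L$. Averaging \eqref{eq:reiter} therefore gives both conclusions with $P$ in place of $U$.

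Extend $p$ to a non-negative element of $C_c(G)$, and divide $p(\alpha)$ by $\max\{\frac12,\int p\,d\lambda^{r(\alpha)}\}$. This does not change $p$ on $r^{-1}(P)$, and gives the first conclusion near $P$. The second integral is a continuous function of $\gamma$. So the set of $\gamma\in C$ where it is at least $\epsilon$ is compact. This set misses $G|_P$, and hence misses $G|_U$ for a small enough open $U\supset P$.
\end{proof}

\begin{lemma}\label{lem:partition}
Suppose $\Gamma$ is amenable, $C\subset G$ is compact and $\epsilon>0$. Then there are an open set $U\supset P$ and a compact set $D\subset G$ with the following property. For every $x\in\go$ there are countably many Borel functions $g_j:U\cap[x]\to[0,1]$ such that
\begin{enumerate}
\item $\sum_jg_j^2=1$;
\item $\big|1-\sum_jg_j(r(\gamma))g_j(s(\gamma))\big|<\epsilon$ for $\gamma\in C\cap G|_{U\cap[x]}$; and
\item for each $j$, any two points of $\{g_j>0\}$ are joined by $D$.
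\end{enumerate}
\end{lemma}
\begin{proof}
Take $U$ and $p$ from Lemma~\ref{lem:reiter}, and put $B=\supp p$. Let $O$ be a compact subset of $G$ whose interior contains $s(B)$. The set $G_x\cap r^{-1}(s(B))$ is covered by the sets $(\operatorname{int}O)\gamma$, as $\gamma$ runs over it, and these are open in $G_x$. Countably many suffice. So we can partition $[x]\cap s(B)$ into Borel sets $E_j\subset O\cdot w_j$ with $w_j\in[x]$. Put
\[
g_j(y)=\Big(\int p(\alpha)1_{E_j}(s(\alpha))\,d\lambda^y(\alpha)\Big)^{1/2}.
\]
Then (1) holds. The left-hand side of (2) is
\[
\tfrac12\sum_j\big(g_j(r(\gamma))-g_j(s(\gamma))\big)^2\le\sum_j\big|g_j(r(\gamma))^2-g_j(s(\gamma))^2\big|.
\]
Since $s(\gamma\alpha)=s(\alpha)$, this is at most $\int|p(\gamma\alpha)-p(\alpha)|\,d\lambda^{s(\gamma)}(\alpha)<\epsilon$. Finally $\{g_j>0\}\subset BO\cdot w_j$, so (3) holds with $D=BOO^{-1}B^{-1}$.
\end{proof}

The next proposition is the key step. We cut a vector with state $\phi$ at infinitely many scales. At each scale almost all of the mass lies in pieces whose states are close to $\phi$, so some point lies in such a piece at every scale.

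\begin{prop}\label{prop:new}
Suppose $\Gamma$ is amenable. Let $b_1,\dots,b_l$ be branches, where $l\ge0$, and let $\xi\in E(\Pi_\omega)$ be a unit vector orthogonal to each $\Hh_{b_a}$. Then there is a branch $b$, equivalent to none of the $b_a$, with $m(\pi,\rho_b)\ge1$.
\end{prop}
\begin{proof}
Write $b_a=\{y_n^{(a)}\}$ and $\xi=(\xi_n)$. If $F\in C_c(\go)$ is $1$ on $P$, then $F\xi_0=\xi_0$ and hence $\|F\xi_n-\xi_n\|\to0$. By diagonalising, we can cut down the $\xi_n$ without changing $\xi$. So we may assume that $\xi_n$ is a unit vector living over a Borel set $V_n$, where each neighbourhood of $P$ contains $V_n$ for most $n$. Let $\nu_n$ be the probability measure $Y\mapsto\|1_Y\xi_n\|^2$. Take $e$ from Lemma~\ref{lem:peak} and put $q_n(\zeta)=\langle\Pi_n(e)\zeta,\zeta\rangle$. Then $q_n\ge0$ and $q_n(\xi_n)\to0$.

\emph{Cutting at scale $i$.} Fix $i\ge1$ and let $\epsilon=2^{-i}/(16i)$. Choose a scalar $t$ and a non-zero $f\in C_c(G)$ with $\|e-t1-f\|<\epsilon$. Apply Lemma~\ref{lem:partition} to $\supp f$ and $\epsilon/\|f\|_I$. This gives an open set $U$, a compact set $D_i$, and functions $g_j$ on $U\cap[x_n]$ for each $n$.

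For most $n$, the vector $\xi_n$ lives over $U$. Then $\sum_j\|g_j\xi_n\|^2=1$, and
\[
\sum_j\langle\Pi_n(f)g_j\xi_n,g_j\xi_n\rangle=\langle(uf)*\xi_n,\xi_n\rangle,\qquad\text{where }u(\gamma)=\sum_jg_j(r(\gamma))g_j(s(\gamma)).
\]
By Lemma~\ref{lem:partition}(2) and the $I$-norm estimate, this is within $\epsilon$ of $\langle\Pi_n(f)\xi_n,\xi_n\rangle$. So for most $n$,
\[
\sum_jq_n(g_j\xi_n)\le q_n(\xi_n)+3\epsilon\le4\epsilon.
\]
Call $j$ \emph{good} if $g_j\xi_n\ne0$ and $q_n(g_j\xi_n)\le\|g_j\xi_n\|^2/i$. The sum of $\|g_j\xi_n\|^2$ over the other $j$ is at most $4i\epsilon=2^{-i}/4$. Let $Y_{n,i}$ be the union of the sets $\{g_j>0\}$ over the good $j$. Then, for most $n$,
\begin{equation}\label{eq:good}
\nu_n(Y_{n,i})\ge\sum_{j\text{ good}}\|g_j\xi_n\|^2\ge1-2^{-i}/4.
\end{equation}
Moreover, for each $w\in Y_{n,i}$ there is a unit vector $\zeta$ that lives over $V_n\cap D_i\cdot w$ and has $q_n(\zeta)\le1/i$. Indeed, we can normalise $g_j\xi_n$ for a good $j$ with $g_j(w)>0$.

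\emph{Choosing the branch.} Let $\{C_i\}$ be an increasing sequence of compact sets whose interiors cover $G$. By \eqref{eq:good} and Proposition~\ref{prop:branch}(2), for each $i$ the set
\[
\big(V_n\cap Y_{n,1}\cap\dots\cap Y_{n,i}\big)\setminus\bigcup_{a=1}^lC_i\cdot y_n^{(a)}
\]
has $\nu_n$-measure at least $\frac12$ for most $n$. By diagonalising, choose $w_n\in[x_n]$ that lie in this set, for each fixed $i$, for most $n$. The $w_n$ converge to a point of $P$, say $r(\kappa)$ with $\kappa\in K$. Since $r$ is open, there are $\kappa_n\to\kappa$ with $r(\kappa_n)=w_n$. Put $y_n=s(\kappa_n)$. Then $b=\{y_n\}$ is a branch. A compact neighbourhood $C$ of $\kappa$ joins $y_n$ to $w_n$ for most $n$, so $b$ is equivalent to none of the $b_a$.

\emph{Weak containment.} For each $i$ we now have a unit vector $\zeta^i=(\zeta_n^i)\in\Hh_\omega$ with $\langle\Pi_\omega(e)\zeta^i,\zeta^i\rangle\le1/i$, such that $\zeta_n^i$ lives over $V_n\cap D_iC\cdot y_n$ for most $n$. By Lemma~\ref{lem:peak}, the functionals of the $\zeta^i$ converge to $\phi$.

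Let $\eta^i$ be the projection of $\zeta^i$ onto the essential subspace. It defines the same functional on $A$ as $\zeta^i$, so $\|\eta^i\|\to1$. By Proposition~\ref{prop:branch}(2), $\zeta^i$ is orthogonal to every essential vector that is orthogonal to $\Hh_b$. Hence $\eta^i\in\Hh_b$. If $F\in C_c(\go)$ is $1$ near $P$, then $F\zeta^i=\zeta^i$. The essential subspace reduces $F$, so $F\eta^i=\eta^i$. Thus $\eta^i$, regarded as a vector for $\Ind(z,\rho_b)$, lives over $P$. Lemma~\ref{lem:recip}(2), applied to the vectors $\eta^i/\|\eta^i\|$, gives $m(\pi,\rho_b)\ge1$.
\end{proof}

We can now prove the multiplicity formula.

\begin{theorem}\label{thm:formula}
Suppose $G$ is a second countable, locally compact, Hausdorff groupoid with a Haar system. Let $z\in\go$ with $G(z)$ amenable, and let $\pi$ be an irreducible unitary representation of $G(z)$. Let $\{x_n\}$ be any sequence in $\go$, and let $\pi_n$ be any unitary representation of $G(x_n)$. Then for every free ultrafilter $\omega$,
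\begin{equation}\label{eq:formula}
\Mo\big(\Ind(z,\pi),\{\Ind(x_n,\pi_n)\}\big)=\sum_{[b]}m\big(\pi,\Ind_{S_b}^{G(z)}\sigma_b\big),
\end{equation}
where the sum is over the equivalence classes of branches along $\omega$. The relative lower and upper multiplicities are the minimum and the maximum of \eqref{eq:formula} over $\omega$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:branch} and Lemma~\ref{lem:ultra}, it suffices to prove $\dim E(\Pi_\omega)\le M$ when the sum $M$ is finite. Let $b_1,\dots,b_l$ represent the classes with non-zero terms. The projection onto $\Hh_{b_a}$ commutes with $\Pi_\omega$, so it maps $E(\Pi_\omega)$ into $E(\Pi_\omega|_{\Hh_{b_a}})$. By Lemma~\ref{lem:recip}(2), this space has dimension at most $m(\pi,\rho_{b_a})$. If $\dim E(\Pi_\omega)>M$, then some unit vector of $E(\Pi_\omega)$ is orthogonal to every $\Hh_{b_a}$. Proposition~\ref{prop:new} then gives a further class with a non-zero term, which is a contradiction.
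\end{proof}

\begin{remark}
If $G(z)$ is compact, then by Frobenius reciprocity the term for $b$ is $\dim\operatorname{Hom}_{S_b}(\pi|_{S_b},\sigma_b)$. For an action of a compact group there is at most one class of branches; compare \cite{AaH3}. If $G(z)$ is trivial and the $\pi_n$ are characters, then every term is $1$ and the formula counts the branches.
\end{remark}

\section{Multiplicity and $k$-times convergence}\label{sec:ktimes}

In this section we evaluate \eqref{eq:formula} for characters, by which we mean one-dimensional unitary representations. Let $\theta_n$ and $\chi$ be characters of $G(y_n)$ and $G(z)$. We write $(y_n,\theta_n)\to(z,\chi)$ if $y_n\to z$, and $\theta_{n_j}(h_j)\to\chi(h)$ whenever $n_j\to\infty$, $h_j\in G(y_{n_j})$ and $h_j\to h$. For abelian isotropy this is convergence in the space $\Stab(G)$ of \cite[\S3]{vWW}. The following definition combines it with the notion of $k$-times convergence in \cite{AaH2}.

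\begin{definition}\label{def:ktimes}
Let $\chi_n$ be a character of $G(x_n)$. The sequence $\{(x_n,\chi_n)\}$ \emph{converges $k$-times} to $(z,\chi)$ if there are sequences $\{\gamma_n^{(1)}\},\dots,\{\gamma_n^{(k)}\}$ in $G$ such that
\begin{enumerate}
\item[(i)] $s(\gamma_n^{(i)})=x_n$ for all $n$ and $i$;
\item[(ii)] $(r(\gamma_n^{(i)}),\gamma_n^{(i)}\cdot\chi_n)\to(z,\chi)$ for each $i$; and
\item[(iii)] for $i\ne j$, each compact subset of $G$ is eventually disjoint from $\gamma_n^{(j)}G(x_n)(\gamma_n^{(i)})^{-1}$.
\end{enumerate}
When all the characters are trivial, (ii) just says that $r(\gamma_n^{(i)})\to z$, and we say that $\{x_n\}$ \emph{converges $k$-times} to $z$. For principal groupoids this is the definition used in \cite{H,HaH}.
\end{definition}

\begin{lemma}\label{lem:group}
Let $S$ be a closed subgroup of a second countable, locally compact group $\Gamma$. Let $\chi$ and $\sigma$ be characters of $\Gamma$ and $S$ with $m(\chi,\Ind_S^\Gamma\sigma)\ge1$.
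\begin{enumerate}
\item If $\Gamma/S$ is compact, then $\sigma=\chi|_S$ and $m(\chi,\Ind_S^\Gamma\sigma)=1$.
\item If $\Gamma/S$ is not compact, then for every compact $L\subset\Gamma$ and $\epsilon>0$, the set
\[
Z=\{t\in\Gamma:|\sigma(t^{-1}lt)-\chi(l)|<\epsilon\text{ for all }l\in L\cap tSt^{-1}\}
\]
has image in $\Gamma/S$ that is not relatively compact.
\end{enumerate}
\end{lemma}
\begin{proof}
After tensoring with $\overline\chi$, we may assume that $\chi=1$. The representation $\rho=\Ind_S^\Gamma\sigma$ acts by left translation on functions with $\xi(th)=\delta(h)^{1/2}\overline{\sigma(h)}\xi(t)$, where $\delta=\Delta_S/\Delta_\Gamma$. Invariant vectors are constant functions. So they form a space of dimension at most one, which is zero unless $\sigma=1$.

Let $\{\xi_j\}$ be unit vectors whose functionals converge to the trivial character. Then $\|\rho(l)\xi_j-\xi_j\|\to0$ uniformly on compact sets. Fix a probability density $a\in C_c(\Gamma)$, and put $\eta_j=\int a(l)\rho(l)\xi_j\,dl$. The $\eta_j$ are continuous, and $\|\eta_j-\xi_j\|\to0$. Averaging against $a$, followed by restriction to a compact subset of $\Gamma/S$, is a Hilbert--Schmidt operator. So if the mass of the $\eta_j$ concentrates on a compact subset of $\Gamma/S$, then a subsequence of $\{\xi_j\}$ converges in norm to an invariant unit vector. This proves (1), since two orthogonal sequences would give two orthogonal invariant vectors.

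For (2), put $L'=(\supp a)\cup L(\supp a)$. For $l\in L$,
\[
\eta_j(l^{-1}t)-\eta_j(t)=\int\big(a(l^{-1}t')-a(t')\big)\big(\xi_j(t'^{-1}t)-\xi_j(t)\big)\,dt'.
\]
In modulus this is at most
\[
R_j(t):=2\|a\|_\infty\int_{L'}|\xi_j(t'^{-1}t)-\xi_j(t)|\,dt'.
\]
By Minkowski's inequality, $\|R_j\|\to0$ in the space of $\Ind_S^\Gamma1$. If $t\notin Z$, then there is $l=tht^{-1}\in L$ with $h\in S$ and $|\sigma(h)-1|\ge\epsilon$. We have $\eta_j(l^{-1}t)=\delta(h)^{-1/2}\sigma(h)\eta_j(t)$, and $|c\,\sigma(h)-1|\ge\epsilon/2$ for all $c>0$. Hence $|\eta_j|\le2R_j/\epsilon$ off $Z$, and the mass of the $\eta_j$ concentrates on $Z$. If the image of $Z$ were relatively compact, the previous paragraph would give $\sigma=1$. But then $Z=\Gamma$, and $\Gamma/S$ would be compact.
\end{proof}

\begin{theorem}\label{thm:char}
Suppose $G$ is a second countable, locally compact, Hausdorff groupoid with a Haar system. Let $z\in\go$ with $G(z)$ amenable, let $\{x_n\}$ be a sequence in $\go$, and let $k\ge1$. Let $\chi$ and $\chi_n$ be characters of $G(z)$ and $G(x_n)$. Then the following are equivalent:
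\begin{enumerate}
\item $\{(x_n,\chi_n)\}$ converges $k$-times to $(z,\chi)$;
\item $\ML(\Ind(z,\chi),\{\Ind(x_n,\chi_n)\})\ge k$.
\end{enumerate}
Moreover, $\MU(\Ind(z,\chi),\{\Ind(x_n,\chi_n)\})\ge k$ if and only if some subsequence converges $k$-times to $(z,\chi)$.
\end{theorem}
\begin{proof}
Extend $\chi$ to a continuous function $\tilde\chi$ on $G$. Let $\{V_i\}$ be a decreasing neighbourhood basis at $z$ in $\go$. Let $\{C_i\}$ be an increasing sequence of symmetric compact sets whose interiors cover $G$, with $V_1\subset C_1$. For $y\in[x_n]$, the character $\chi_n^y=\gamma\cdot\chi_n$ is the same for all arrows $\gamma$ from $x_n$ to $y$. Call $y$ \emph{$i$-close} if $y\in V_i$ and $|\chi_n^y-\tilde\chi|<1/i$ on $G(y)\cap C_i$. Let $u_i(n)$ be the supremum of the sizes of finite sets of $i$-close points of $[x_n]$, no two of which are joined by $C_i$.

Then (1) is equivalent to $\inf_i\liminf_nu_i(n)\ge k$. The corresponding statement for a subsequence is equivalent to $\inf_i\limsup_nu_i(n)\ge k$. By \eqref{eq:minmax}, it suffices to fix $\omega$ and show that $\Mo$ equals $N:=\inf_i\lim_\omega u_i(n)$.

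For a branch $b$, the representation $\sigma_b$ is zero or a character. Call $b$ \emph{compatible} if $\sigma_b=\chi|_{S_b}$. This holds exactly when, for each $i$, the point $y_n$ is $i$-close for most $n$. By diagonalising, $N$ is the number of classes of compatible branches. Since $\Gamma$ is amenable, $\chi$ is weakly contained in $\Ind_S^\Gamma(\chi|_S)$ for every closed subgroup $S$ \cite[Theorem~5.1]{Greenleaf}. So Theorem~\ref{thm:formula} gives $\Mo\ge N$.

For the converse we may assume that $N<\infty$. Let $b=\{y_n\}$ be a branch with $m(\chi,\rho_b)\ge1$. We claim that $\Gamma/S_b$ is compact. Suppose not, and fix $i$ and a positive integer $M$. Apply Lemma~\ref{lem:group}(2) with $L=C_i\cap\Gamma$ and $\epsilon=1/i$. We can then choose $t_1,\dots,t_M\in Z$ inductively so that $t_a\notin Lt_{a'}S_b$ for $a\ne a'$. Since $s$ is open, there are $\kappa_n^a\in G_{y_n}$ with $\kappa_n^a\to t_a$ along $\omega$. Put $w_n^a=r(\kappa_n^a)$, so that $w_n^a\to z$.

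Suppose that $c_n\in C_i$ joins $w_n^{a'}$ to $w_n^a$ for most $n$. Then $(\kappa_n^a)^{-1}c_n\kappa_n^{a'}\in G(y_n)$, and taking limits gives $t_a\in Lt_{a'}S_b$, so $a=a'$. Next suppose that $w_n^a$ fails to be $i$-close for most $n$. The elements of $G(w_n^a)\cap C_i$ that witness this converge to some $l\in L\cap t_aS_bt_a^{-1}$ with $|\sigma_b(t_a^{-1}lt_a)-\chi(l)|\ge1/i$. This contradicts $t_a\in Z$. Hence $u_i(n)\ge M$ for most $n$. Since $i$ and $M$ were arbitrary, $N=\infty$, and this contradiction proves the claim.

By Lemma~\ref{lem:group}(1), $b$ is compatible and $m(\chi,\rho_b)=1$. So Theorem~\ref{thm:formula} gives $\Mo\le N$.
\end{proof}

\section{Measure accumulation and $k$-times convergence}\label{sec:measure}

Write $\LL^x=\Ind(x,1)$. For principal groupoids these are the representations studied in \cite{H,HaH}, where accumulation is measured by the numbers $\lambda_x(r^{-1}(V))$. Those numbers are infinite whenever $G(x)$ is not compact and the open set $V$ meets $[x]$. We replace them by the orbital integrals
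\[
\tau_x(f)=\oint\Big(\int_{G(x)}f(\gamma h\gamma^{-1})\Delta(h)^{-1/2}\,dh\Big),
\]
which do not depend on the choice of Haar measure on $G(x)$.

For $f\in C_c(G)$ and $\gamma\in G_x$, put $f_\gamma(\eta)=\overline{f(\gamma\eta^{-1})}$. Then $(\LL^x(f)\xi)(\gamma)=T_{f_\gamma}^*\xi$, and $(f_\gamma^**f_\gamma)(h)=(f*f^*)(\gamma h\gamma^{-1})$. By \eqref{eq:T}, the inner integral for $f*f^*$ is the non-negative number $\|T_{f_\gamma}\|^2$, and
\begin{equation}\label{eq:HS}
\tau_x(f*f^*)=\oint\|T_{f_\gamma}\|^2=\|\LL^x(f)\|_{\mathrm{HS}}^2\in[0,\infty].
\end{equation}
If $G$ is principal, then $\tau_x(f)=\int f\circ r\,d\lambda_x$, and the restrictions of the functions $f*f^*$ to $\go$ are all the non-negative elements of $C_c(\go)$. So conditions (3) and (4) below are the measure conditions of \cite{H,HaH}, tested against functions in place of sets.

\begin{theorem}\label{thm:measure}
Suppose $G$ is a second countable, locally compact, Hausdorff groupoid with a Haar system. Let $z\in\go$ with $G(z)$ amenable, let $\{x_n\}$ be a sequence in $\go$, and let $k\ge1$. Then the following are equivalent:
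\begin{enumerate}
\item $\{x_n\}$ converges $k$-times to $z$;
\item $\ML(\LL^z,\{\LL^{x_n}\})\ge k$;
\item $\liminf_n\tau_{x_n}(f*f^*)\ge k\,\tau_z(f*f^*)$ for every $f\in C_c(G)$; and
\item there is a real number $R>k-1$ such that $\liminf_n\tau_{x_n}(f*f^*)\ge R\,\tau_z(f*f^*)$ for every $f\in C_c(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (1) and (2) are equivalent by Theorem~\ref{thm:char}. Put $\Pi=\LL^z$ and $\Pi_n=\LL^{x_n}$. If (2) holds, then every $\Pi_\omega$ contains $k$ copies of $\Pi$. Lifting finite orthonormal sets gives $\lim_\omega\|\Pi_n(f)\|^2_{\mathrm{HS}}\ge k\|\Pi(f)\|^2_{\mathrm{HS}}$, so (3) holds. Clearly (3) implies (4).

Suppose that (2) fails, and let $R>k-1$. Choose $\omega$ with $j:=\Mo\le k-1$. Every branch is compatible, so by the proof of Theorem~\ref{thm:char} there are exactly $j$ classes of branches, represented by $\{y_n^{(1)}\},\dots,\{y_n^{(j)}\}$, say. There are an open neighbourhood $V$ of $z$ and a compact set $D$ such that
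\[
V\cap[x_n]\subset\bigcup_{a=1}^jD\cdot y_n^{(a)}\quad\text{for most }n,
\]
since otherwise diagonalising would give another class. If $j=0$, then any $f\in C_c(G|_V)$ with $\Pi(f)\ne0$ violates (4). So assume that $j\ge1$.

Write $\Pi_\omega=j\Pi\oplus\Pi'$. By Lemma~\ref{lem:ultra}, $m(\Pi,\Pi')=0$. So $\Pi$ is non-zero, and hence irreducible, on the ideal $\ker\Pi'$. Take a real $F\in C_c(V)$ with $F(z)\ne0$. There is a self-adjoint $a\in\ker\Pi'$ with $\Pi(FaF)\ne0$. Approximating $a$ from $C_c(G)$ gives a self-adjoint $f\in C_c(G|_V)$ with $\|\Pi'(f)\|<\|\Pi(f)\|$.

The function $f_\gamma$ vanishes unless $r(\gamma)\in V$. Apply \eqref{eq:local} and \eqref{eq:Tbound} to the integral \eqref{eq:HS} on each of the $j$ branches. This gives a constant $c$ with $\|\Pi_n(f)\|^2_{\mathrm{HS}}\le c$ for most $n$. So $\|\Pi_\omega(f)\|^2_{\mathrm{HS}}\le c$, and the $i$th singular value of $\Pi_n(f)$ is at most $(c/i)^{1/2}$. By the min-max principle, this singular value converges along $\omega$ to that of $\Pi_\omega(f)$. For $q\ge2$, let $f^q$ be the convolution power. Dominated convergence gives
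\[
\lim_\omega\tau_{x_n}(f^q*f^q)=\Tr\big(\Pi_\omega(f)^{2q}\big)\le j\,\tau_z(f^q*f^q)+c\,\|\Pi'(f)\|^{2q-2}.
\]
Since $\|\Pi(f)\|^{2q}\le\tau_z(f^q*f^q)<\infty$ and $j<R$, the right-hand side is less than $R\,\tau_z(f^q*f^q)$ for large $q$. Thus (4) fails.
\end{proof}

\section{Primitive ideals, bounded trace and Fell algebras}\label{sec:app}

The first corollary is the case of Theorem~\ref{thm:formula} in which we only ask whether the multiplicity is non-zero.

\begin{cor}\label{cor:prim}
Suppose $G(z)$ is amenable, and let $\pi$ and $\pi_n$ be irreducible representations of $G(z)$ and $G(x_n)$. Then $\ker\Ind(x_n,\pi_n)\to\ker\Ind(z,\pi)$ in $\Prim C^*(G)$ if and only if, along every free ultrafilter, there is a branch $b$ such that $\pi$ is weakly contained in $\Ind_{S_b}^{G(z)}\sigma_b$.
\end{cor}

If $G$ is amenable, then so are its stability subgroups \cite[Proposition~5.1.1]{AR}, and every primitive ideal is of the form $\ker\Ind(x,\pi)$ with $\pi$ irreducible \cite{IW2}. Since $\Prim C^*(G)$ is second countable, Corollary~\ref{cor:prim} then determines its topology. It is an analogue of \cite[Theorem~A]{CN2} that needs neither the \'etale hypothesis nor the growth hypothesis. It uses a single limit pair $(S_b,\sigma_b)$, in which $\sigma_b$ may be reducible.

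For the rest of this section the stability subgroups are abelian. Then $\Stab(G)$ is the second countable space of pairs $(x,\chi)$ from \cite{vWW}, and $(G\backslash\Stab(G))^\sim$ denotes the $T_0$-isation of its orbit space.

\begin{cor}
Suppose $G$ has abelian stability subgroups. Then $(x,\chi)\mapsto\ker\Ind(x,\chi)$ induces a homeomorphism of $(G\backslash\Stab(G))^\sim$ onto its image in $\Prim C^*(G)$. The image is all of $\Prim C^*(G)$ if $G$ is amenable or has locally closed orbits.
\end{cor}
\begin{proof}
Let $\Omega\subset\Stab(G)$ be invariant. By Theorem~\ref{thm:char} with $k=1$, the point $(z,\chi)$ is in the closure of $\Omega$ if and only if $\ker\Ind(z,\chi)$ is in the closure of the image of $\Omega$. So the closed invariant sets are exactly the inverse images of closed sets, which gives the first assertion. The second follows from \cite{IW2} and from \cite[Theorem~5.35]{W}, which says that every irreducible representation is induced from a stability subgroup when the orbits are locally closed.
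\end{proof}

For $z\in\go$ and $M\ge1$, consider the following condition.
\begin{quote}
$(B_M)$ There are a neighbourhood $V$ of $z$ and a compact symmetric $C\subset G$, containing $V$, such that among any $M+1$ points of $V$ in a common orbit, two are joined by $C$.
\end{quote}
Condition $(B_M)$ fails exactly when some sequence converges $(M+1)$-times to $z$. The next result should be compared with those of Clark and an Huef \cite{CaH}, where the stability subgroups vary continuously.

\begin{cor}\label{cor:fell}
Suppose $G$ has abelian stability subgroups. Then $C^*(G)$ has bounded trace if and only if each $z\in\go$ satisfies $(B_M)$ for some $M$. It is Fell if and only if each $z\in\go$ satisfies $(B_1)$.
\end{cor}
\begin{proof}
A $C^*$-algebra has bounded trace exactly when all the upper multiplicities $\MU(\Pi)$ are finite \cite[Theorem~2.6]{ASS}, and is Fell exactly when they all equal $1$ \cite[Theorem~4.6]{A}. In the separable case, $\MU(\Pi)$ is the greatest value of $\ML(\Pi,\{\Pi_n\})$ over sequences in the spectrum \cite[Lemma~1.2]{AK}. By Theorem~\ref{thm:char}, $\MU(\LL^z)\le M$ implies $(B_M)$ at $z$. This proves necessity.

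Conversely, suppose that each $z$ satisfies $(B_M)$ for some $M=M(z)$. A maximal family of points of $V\cap[z]$, no two of which are joined by $C$, is finite. So $V\cap[z]$ lies in a compact subset of $[z]$, and is closed in $V$. Hence all orbits are locally closed, and every irreducible representation has the form $\Ind(x,\chi)$. If $\{(x_n,\chi_n)\}$ converges $k$-times to $(z,\chi)$, then $\{x_n\}$ converges $k$-times to $z$. So Theorem~\ref{thm:char} gives $\MU(\Ind(z,\chi))\le M(z)$.
\end{proof}

The following characterisations were proved in \cite{H} for higher-rank graphs whose path groupoid is principal. We use the notation of \cite{KP}.

\begin{cor}
Suppose $\Lambda$ is a row-finite higher-rank graph without sources.
\begin{enumerate}
\item $C^*(\Lambda)$ has bounded trace if and only if for each vertex $v$ there is $M$ such that each shift-equivalence class contains at most $M$ paths in $v\Lambda^\infty$.
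\item $C^*(\Lambda)$ is Fell if and only if for each $z\in\Lambda^\infty$ there are a degree $p$ and a finite $F\subset\Lambda$ such that every shift-equivalent pair in $z(p)\Lambda^\infty$ has the form $(\mu w,\nu w)$ with $\mu,\nu\in F$ and $w\in\Lambda^\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
We have $C^*(\Lambda)\cong C^*(G_\Lambda)$ \cite[Corollary~3.5]{KP}, and the path groupoid $G_\Lambda$ has abelian stability subgroups. Every compact subset of $G_\Lambda$ is covered by finitely many of the compact open bisections $Z(\mu,\nu)$. So a compact set joins each point to a bounded number of points. Hence $(B_M)$ holds at $z$ for some $M$ exactly when the orbits meet some neighbourhood of $z$ in a bounded number of points. Since $v\Lambda^\infty$ is compact and open, (1) follows from Corollary~\ref{cor:fell}.

The sets $z(0,p)\Lambda^\infty$ form a neighbourhood basis at $z$, and the compact bisection $Z(z(0,p),z(p))$ identifies $z(0,p)\Lambda^\infty$ with $z(p)\Lambda^\infty$. The pairs joined by $Z(\mu,\nu)$ are those of the form $(\mu w,\nu w)$. So the condition in (2) is $(B_1)$.
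\end{proof}

\section{Examples with non-amenable stability subgroups}\label{sec:ex}

We finish by showing that the remaining hypothesis cannot be removed. The first example shows that, for a second countable, locally compact group $\Gamma$, the conclusion of Theorem~\ref{thm:char} holds whenever $G(z)\cong\Gamma$ only if $\Gamma$ is amenable.

\begin{example}
Let $\Gamma$ be a non-amenable, second countable, locally compact group, acting by translation on its one-point compactification $X=\Gamma\cup\{z\}$. Let $G$ be the transformation-group groupoid, so that $G(z)=\Gamma$, and let every $x_n$ be the identity of $\Gamma$. Then $\{x_n\}$ converges $k$-times to $z$ for every $k$, but $\MU(\LL^z,\{\LL^{x_n}\})=0$.
\begin{proof}
Since $\Gamma$ is not compact, there are $k$ sequences in $\Gamma$ that tend to infinity and whose pairwise quotients tend to infinity. These give the $k$-times convergence. On the subalgebra $C^*(\Gamma)$ of $C(X)\rtimes\Gamma\cong C^*(G)$, the representation $\LL^z$ is trivial and $\LL^{x_n}$ is regular. Since $\Gamma$ is not amenable, $\LL^z$ is not weakly contained in $\LL^{x_n}$.
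\end{proof}
\end{example}

The second example shows that \eqref{eq:formula} can fail, and that no other formula in terms of the pairs $(S_b,\sigma_b)$ can replace it. It uses finite quotients in the manner of Higson, Lafforgue and Skandalis \cite{HLS}.

\begin{example}
Let $\Gamma$ be the free group on two generators, and let $N_1\supset N_2\supset\cdots$ be normal subgroups of finite index with trivial intersection. Let $X$ be the one-point compactification of $\Gamma\sqcup\bigsqcup_n\Gamma/N_n$, with point at infinity $z$, and let $G$ be the transformation-group groupoid. Let $x_n$ be the identity of $\Gamma$, and let $x_n'=N_n\in\Gamma/N_n$. Along any free ultrafilter, both sequences have continuum many classes of branches, and every $\rho_b$ is the regular representation of $\Gamma$. However,
\[
\MU(\LL^z,\{\LL^{x_n}\})=0\quad\text{and}\quad\ML(\LL^z,\{\LL^{x'_n}\})\ge1.
\]
\begin{proof}
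For each sequence there are continuum many branches up to equality for most $n$, and each class is countable. Since $\bigcap N_n$ is trivial, every $S_b$ is trivial and every $\sigma_b$ is one-dimensional. The first multiplicity is zero as in the previous example. For the second, the normalised constant function on $\Gamma/N_n$ is $\Gamma$-invariant, and the average of any $F\in C(X)$ over $\Gamma/N_n$ tends to $F(z)$. So the states of these vectors converge to the one-dimensional representation $\LL^z$.
\end{proof}
\end{example}

\end{document}
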